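\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\B}{\mathbb B}

\begin{document}
\title[Compact laminations]{Solving $\overline\partial_b$ on arbitrary compact laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kodaira--Akizuki--Nakano vanishing theorem for continuous forms on a compact
space laminated by complex manifolds of dimension $n$. If $L$ is a positive CR line bundle
and $p+q>n$, then every continuous $\db_b$-closed $(p,q)$-form with values in $L$ is
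$\db_b$ of a continuous form. There is no assumption on the leaves or on the transversals,
and no power of $L$ is taken.
\end{abstract}

\maketitle

\section{Introduction}

On a compact complex manifold, the basic existence result for the $\db$-equation is the
vanishing theorem of Kodaira, Akizuki and Nakano. We study the same equation on a compact
space laminated by complex manifolds. There it is written $\db_bu=v$ and involves only
derivatives along the leaves. A positive line bundle makes $L^2$-methods available on any
one leaf. But a continuous form is seldom square integrable on a leaf, and solutions chosen
leaf by leaf need not fit together continuously.

Forn\ae ss and Wold \cite[Theorem 1.1]{FW} obtained continuous solutions when the leaves
are Riemann surfaces, all of them are hyperbolic, and the bundle is replaced by a high
power. Our main result removes all three restrictions.

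\begin{theorem}\label{main}
Let $X$ be a compact lamination by complex manifolds of dimension $n$, let $E\to X$ be a
Hermitian CR vector bundle, and let $p+q>n$. Assume that either
\begin{itemize}
\item[(a)] $E$ is a positive line bundle, or
\item[(b)] $E$ is Nakano positive and $p=n$.
\end{itemize}
Then there is a constant $C$ such that, for every continuous $\db_b$-closed $(p,q)$-form
$v$ with values in $E$, there is a continuous $(p,q-1)$-form $u$ with values in $E$ with
$$
\db_bu=v,\qquad \sup_X|u|\leq C\sup_X|v|.
$$
\end{theorem}

Let $K_X$ be the canonical bundle of the leaves. A $(0,q)$-form with values in
$L^{\otimes s}\otimes F$ is an $(n,q)$-form with values in
$L^{\otimes s}\otimes F\otimes K_X^{-1}$. If $L$ is positive, the latter bundle is Nakano
positive for large $s$, by compactness. This gives:

\begin{corollary}\label{powers}
Let $L\to X$ be a positive CR line bundle and $F\to X$ any CR vector bundle. For all large
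$s$ and all $q\geq1$, every continuous $\db_b$-closed $(0,q)$-form with values in
$L^{\otimes s}\otimes F$ is $\db_b$ of a continuous form. If $F$ is trivial, this holds as
soon as $L^{\otimes s}\otimes K_X^{-1}$ is positive.
\end{corollary}

The theorem of \cite{FW} is contained in the case of hyperbolic Riemann surfaces and
trivial $F$. Even in that case the last assertion improves the exponent. The proof in
\cite[Section 7]{FW} needs the curvature of $L^{\otimes s}$ to exceed $5/2$ times the
curvature of the Poincar\'e metric on $K_X$. We replace $5/2$ by $1$, which is best possible
(Example \ref{sharp}).

As an application we obtain a uniform estimate on ordinary projective manifolds.

\begin{theorem}\label{covers}
Let $M$ be a compact connected complex manifold of dimension $n$ with a positive line bundle
$L$, and let $p+q>n$. There is a constant $C$ such that, on every finite unramified covering
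$\pi:M'\to M$, each continuous $\db$-closed $(p,q)$-form $v$ with values in $\pi^*L$ is
$\db$ of a continuous form $u$ with $\sup|u|\leq C\sup|v|$. The metrics are pulled back
from $M$.
\end{theorem}

On \emph{smooth} compact Levi-flat manifolds, $\db_b$ was solved in Sobolev spaces for high
powers of a positive bundle by Ohsawa and Sibony \cite{OS}. See also Hsiao and Marinescu
\cite{HM}, and Ji and Yao \cite[Theorem 1.2]{JY} for arbitrary codimension. These results
give transverse derivatives of $u$, which we do not consider, but they need transverse
derivatives of $X$ and of $v$ to reach continuity. For general laminations, Ghys \cite{Gh},
Gromov \cite{Gr} and Deroin \cite{De} constructed meromorphic functions and maps to
projective space. Aarset \cite{Aa} studied $\db_b$ on suspensions, towers and hyperbolic
laminations by Riemann surfaces.

Unlike \cite{FW}, we do not sum local solutions over a leaf, and we do not get a linear
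solution operator. By duality it suffices to prove one estimate for each measure on $X$.
The leafwise density of a measure acts as a weight, and its curvature may destroy the
positivity of $E$. The main point is that a Monge--Amp\`ere equation replaces this weight by
a larger one, which preserves positivity and has \emph{comparable mass}. Duality between
forms and measures on a lamination goes back to Sullivan \cite{Su}. Uniform estimates for
$\db$ were linked to weighted estimates by Berndtsson \cite{Bn}, in one variable.
Monge--Amp\`ere equations were used as smooth substitutes for plurisubharmonic envelopes by
Berman \cite{Bm}.

The paper is organized as follows. Section 2 contains the definitions and a smoothing
operator. In Section 3 we dominate a given measure by a regular one, and make the latter
invariant by adding a real variable. In Section 4 we construct the weights, and in Section 5
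we prove the $L^2$-estimate. In Section 6 we deduce Theorem \ref{covers} from Theorem
\ref{main} and show that the exponent is sharp. Theorem \ref{main} is proved in Section 7.

\section{Laminations and a smoothing operator}\label{setup}

A compact lamination by complex manifolds is a compact metrizable space $X$ covered by open
flow boxes. Each is identified with the product of a ball in $\mathbb C^n$ and a topological
space, and the changes of coordinates are locally of the form
$(z,t)\mapsto(z'(z,t),t'(t))$, with $z'$ holomorphic in $z$. The slices $t=\mathrm{const}$
are the plaques, and they glue to connected complex manifolds, the leaves. A CR vector bundle
is given by continuous transition matrices which are holomorphic on plaques.

All forms are forms along the leaves. An object on $X$ is \emph{smooth} if its
$z$-derivatives of all orders exist and are continuous in $(z,t)$. As in \cite{FW},
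Hermitian metrics are smooth in this sense, and positivity refers to the curvature $i\Theta$
along the leaves. For continuous forms, $\db_bu=v$ means that $\db u=v$ on every leaf in the
sense of distributions.

Let $E,p,q$ be as in Theorem \ref{main}. In case (a) put $\omega=\frac12 i\Theta(E)$. In
case (b) let $\omega$ be a positive multiple of $i\Theta(\det E)$, so small that
$i\Theta(E)\geq2\omega\otimes\mathrm{Id}$ in the sense of Nakano. Then $\omega$ is a smooth
leafwise K\"ahler form. Pointwise norms, leafwise distances and $dV=\omega^n/n!$ refer to it.

Let $\B$ be the unit ball. Choose finitely many flow boxes $3\B\times T_\alpha^+$ on which
$E$ is trivial, and open sets $T_\alpha\Subset T_\alpha^+$ such that the sets
$\B\times T_\alpha$ cover $X$. Let $\{\chi_\alpha\}$ be a smooth partition of unity with
$\chi_\alpha$ compactly supported in $\B\times T_\alpha$. Put $U_\alpha=2\B\times T_\alpha$
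and $T=\bigsqcup T_\alpha$. For $t\in T$ let $P_t=2\B\times\{t\}$ and
$P_t'=\B\times\{t\}$, and let $\mathcal L_t$ be the leaf containing them. Fix
$\zeta\in C_c^\infty(2\B)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $\frac32\B$. Let
$\zeta_t$ be the corresponding function on $P_t$, extended by zero to $\mathcal L_t$.

The compact set $\overline U_\alpha\cap\overline U_\beta$ is covered by finitely many open
sets on which the change of coordinates has the form above. This and compactness give:
\begin{itemize}
\item[1.] There is an integer $m$ such that each $P_t$ meets at most $m$ of the plaques
$P_s$, $s\in T$.
\item[2.] In the charts $P_t$ the metrics are uniformly equivalent to the Euclidean ones.
Each derivative of the metrics and of the transition maps is uniformly bounded.
\item[3.] There is a $\delta>0$ such that $\zeta_t=1$ within leafwise distance $\delta$ of
$P'_t$.
\end{itemize}
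In particular the leaves are complete K\"ahler manifolds of uniformly bounded geometry.
From now on $C$ denotes constants depending only on $X$, $E$ and the choices just made.

Let $\mathcal C^k$ be the space of continuous $E$-valued $(p,k)$-forms on $X$, with the
supremum norm $\|\cdot\|$, and let
$\mathcal A^k=\{f\in\mathcal C^k:\db_bf\in\mathcal C^{k+1}\}$.

\begin{lemma}\label{smoothing}
There are bounded linear operators $H:\mathcal C^k\to\mathcal C^{k-1}$ and
$S:\mathcal C^k\to\mathcal C^k$ such that, for $f\in\mathcal A^k$,
\begin{equation}\label{homotopy}
f-Sf=\db_bHf+H\db_bf,\qquad \db_bSf=S\db_bf,
\end{equation}
and such that, for $f\in\mathcal C^k$ and $x\in P_t'$,
\begin{equation}\label{kernel}
|Sf(x)|\leq C\int\zeta_t|f|\,dV.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta_0$ be the Euclidean formal adjoint of $\db$ on $\mathbb C^n$. The operator
$\db\vartheta_0+\vartheta_0\db$ acts on coefficients as a multiple of the Laplacian. Let $N$
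be its fundamental solution, multiplied by a cutoff function which is $1$ near $0$ and is
supported in $\{|z|<\epsilon\}$. Put $Qf=\vartheta_0(N*f)$. The kernel of $Q$ is
$O(|z|^{1-2n})$, and $\db Qf+Q\db f=f-\varrho*f$, with $\varrho$ smooth and supported in
$\{|z|<\epsilon\}$. Working on the plaques of $U_\alpha$ in the $\alpha$-th term, set
$$
H_1f=\sum_\alpha Q(\chi_\alpha f),\qquad
S_1f=\sum_\alpha\big(\varrho*(\chi_\alpha f)+Q(\db\chi_\alpha\wedge f)\big).
$$
Each term is continuous and compactly supported in $U_\alpha$, and both operators are
bounded. They satisfy the first identity in \eqref{homotopy}. Applying $\db_b$ to it, and
using it also for $\db_bf$, gives the second. Hence \eqref{homotopy} holds for
$$
S=S_1^{2n+1},\qquad H=H_1(I+S_1+\dots+S_1^{2n}).
$$
The kernel of $S_1$ is $O(\mathrm{dist}^{1-2n})$. If $\epsilon$ is small, it vanishes beyond
distance $\delta/(2n+1)$. So for $x\in P'_t$ only points where $\zeta_t=1$ enter into
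$Sf(x)$. Since $|z|^{1-2n}$ is locally in $L^{(2n+1)/2n}$, Young's inequality shows that the
kernel of $S$ is bounded. This gives \eqref{kernel}.
\end{proof}

\section{Preparations on measures}\label{measures}

In this section and the next two, $\lambda$ is a nonzero finite positive Borel measure on
$X$. The constants $C$ do not depend on it.

\subsection{Domination by a regular measure}
Call $s,t\in T$ equivalent if $\mathcal L_s=\mathcal L_t$, and let $[t]$ be the class of $t$.

\begin{lemma}\label{dominate}
There are finite measures $\mu$ on $X$ and $\nu$ on $T$, a Borel union of classes
$T^0\subset T$ of full $\nu$-measure, and a Borel family of smooth functions $h_t>0$ on
$\mathcal L_t$, $t\in T^0$, such that
\begin{itemize}
\item[i)] $\mu(X)\leq C\lambda(X)$, and $\int|Sf|\,d\lambda\leq\int|f|\,d\mu$ for all
$f\in\mathcal C^k$ and all $k$;
\item[ii)] $\mu=h_t\,dV\,d\nu(t)$ on each $U_\alpha$;
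\item[iii)] $h_t/h_s$ is constant if $s\in[t]$;
\item[iv)] each derivative of $\log h_t$ of positive order is bounded in the charts $P_s$,
$s\in[t]$, independently of $s$, $t$ and $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a Borel map $\sigma:X\to T$ with $x\in P'_{\sigma(x)}$, and let
$\nu_0=C\sigma_*\lambda$, with $C$ from \eqref{kernel}. Write $s\sim t$ if
$P_s\cap P_t\neq\emptyset$. This relation is $\sigma$-compact and generates our equivalence
relation, which is therefore Borel with countable classes. For a measure $\rho$ on $T$ put
$$
D\rho(B)=\int\#\{s\in B:s\sim t\}\,d\rho(t),
$$
and let $\nu=\sum_{j\geq0}(2m)^{-j}D^j\nu_0$. Then $\nu\geq\nu_0$, $\nu(T)\leq2\nu_0(T)$ and
$D\nu\leq2m\nu$. Define $\mu$ by
$$
\int w\,d\mu=\int_T\Big(\int\zeta_tw\,dV\Big)d\nu(t).
$$
Now i) follows from \eqref{kernel}.

Since $D\nu\leq2m\nu$, the saturation of a $\nu$-null set is null. So $\nu$ has a
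Radon--Nikodym cocycle \cite[Section 2]{FM}, \cite[Section 8]{KM}. This is a positive Borel
function $\Delta$ on equivalent pairs such that
\begin{equation}\label{transport}
\int\sum_{s\in[t]}F(s,t)\,d\nu(t)=\int\sum_{s\in[t]}F(t,s)\Delta(s,t)\,d\nu(t)
\end{equation}
for all Borel $F\geq0$, and such that $\Delta(s',s)\Delta(s,t)=\Delta(s',t)$ on a Borel
union of classes $T^0$ of full measure. Taking $F(s,t)=1_B(s)1_{s\sim t}$ and using
$D\nu\leq 2m\nu$, we find
\begin{equation}\label{cocyclebound}
\sum_{s\sim t}\Delta(s,t)\leq2m
\end{equation}
for almost all $t$. After shrinking $T^0$ this holds for all $t\in T^0$. Put
$$
h_t=\sum_{s\in[t]}\Delta(s,t)\zeta_s .
$$
If $w\geq0$ vanishes outside $U_\alpha$, then \eqref{transport} with
$F(s,t)=1_{T_\alpha}(s)\int_{P_s}\zeta_tw\,dV$ gives ii). The cocycle identity gives
$h_t=\Delta(s,t)h_s$, which is iii). On $P_t'$ we have $h_t\geq1$, and the derivatives of
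$h_t$ are uniformly bounded by \eqref{cocyclebound}. The sets $P'_s$ cover the leaf, so iv)
follows from iii) and property 2.
\end{proof}

\subsection{An extension with an invariant measure}
We now use the skew product of Maharam \cite{Ma}. Let $X^0$ be the union of the leaves
$\mathcal L_t$, $t\in T^0$. Put $Y=X^0\times\mathbb R$, call the last coordinate $r$, and
give $Y$ the measure $e^r\,dr\,d\mu$. By iii), the graphs
$$
\mathcal L_{t,c}=\{(x,r):x\in\mathcal L_t,\ r=c-\log h_t(x)\},\qquad
t\in T^0,\ c\in\mathbb R,
$$
are pairwise equal or disjoint, and they cover $Y$. We call them the leaves of $Y$. Each
projects bijectively onto a leaf of $X$, from which it inherits its complex structure,
$\omega$, $E$ and charts. Let $P_{t,c}\subset\mathcal L_{t,c}$ be the plaque over $P_t$.
Derivatives on $Y$ are always taken along these leaves.

\begin{definition}
A function or form on $Y$ is \emph{tame} if it is Borel and smooth on each leaf, and if it
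and each of its derivatives in the charts are bounded on $Y$.
\end{definition}

By iv), $dr$ is tame, with bounds independent of $\lambda$. For a form $\eta$ of top degree
we write
$$
\int_Y\eta=\int_Y\frac{\eta}{dV}\,e^r\,dr\,d\mu .
$$
We have $e^rh_t=e^c$ on $P_{t,c}$. So if $\eta$ is supported over $U_\alpha$, then ii) gives
\begin{equation}\label{product}
\int_Y\eta=\int_{T_\alpha\times\mathbb R}\Big(\int_{P_{t,c}}\eta\Big)e^c\,dc\,d\nu(t).
\end{equation}

\begin{lemma}\label{stokes}
Let $\beta$ be a Borel $(2n-1)$-form on $Y$, smooth on each leaf, with $|\beta|$ and
$|d\beta|$ integrable. Then $\int_Yd\beta=0$.
\end{lemma}

\begin{proof}
Write $d\beta=\sum d(\chi_\alpha\beta)$, and use \eqref{product} and Stokes' theorem on each
plaque.
\end{proof}

\section{Families of Monge--Amp\`ere equations}\label{weights}

Let $Y_R=\{0\leq r\leq R\}\subset Y$. The weight $e^{-r}$ has mass $R\mu(X)$ on $Y_R$, but
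$\ddb r$ may be very negative compared with $\omega$. The purpose of this section is to
correct this.

\begin{proposition}\label{weight}
For each $R\geq1$ there is a tame real function $\psi$ on $Y$ such that
$\omega+\ddb\psi>0$ on $Y$, $\psi\leq r$ on $Y_R$, and
$$
\int_{Y_R}e^{-\psi}(2\omega+\ddb\psi)^n\leq CR\,\mu(X).
$$
The constant $C$ is independent of $R$ and $\lambda$.
\end{proposition}

The bounds on $\psi$ and its derivatives are allowed to depend on $R$. We need two classical
results about a complete K\"ahler manifold $(\mathcal L,\omega)$ of bounded geometry, such as
a leaf with its charts. We write $\omega_\phi=\omega+\ddb\phi$.

The first is Omori's maximum principle \cite{Om}. If $f$ is smooth and bounded above, there
are points $x_j$ with $f(x_j)\to\sup f$ and $\ddb f\leq\omega/j$ at $x_j$. The second is due
to Cheng and Yau \cite[Theorem 4.4]{CY}; the dependence of the bounds is that of the a priori
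estimates in their proof.

\begin{theorem}[Cheng--Yau]\label{chengyau}
Let $G$ be a smooth real function on $\mathcal L$, bounded together with each of its
derivatives in the charts. Then there is a smooth real function $\phi$, bounded together with
each of its derivatives, such that $\omega_\phi\geq c_0\omega$ for some $c_0>0$ and
\begin{equation}\label{MA}
\omega_\phi^n=e^{\phi+G}\omega^n .
\end{equation}
The bounds and $c_0$ depend only on the bounds for $G$ and for the geometry.
\end{theorem}

This solution is unique. Indeed, if $\phi'$ is another one, then
$\omega_{\phi'}\leq(1+o(1))\omega_\phi$ along an Omori sequence for $\phi'-\phi$. By
\eqref{MA} we get $\sup(\phi'-\phi)\leq0$, and we may interchange $\phi$ and $\phi'$.

\begin{lemma}\label{borel}
If $G$ is a tame real function on $Y$, then \eqref{MA} has a tame solution with
$\omega_\phi>0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{chengyau} on each leaf. The bounds are uniform, so it only remains to see
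that $\phi$ is Borel. By the Lusin--Novikov theorem \cite[18.10]{Ke} there are Borel maps
$\gamma_j:T^0\to T^0$, with $\gamma_0=\mathrm{id}$, such that
$[t]=\{\gamma_j(t):j\geq0\}$. Let $\Phi(t,c)$ be the sequence of the expressions of
$\phi|_{\mathcal L_{t,c}}$ in the charts $P_{\gamma_j(t)}$. It is a point of the Polish space
$C^\infty(2\B)^{\mathbb N}$.

By uniqueness, $(t,c,(\phi_j))$ lies in the graph of $\Phi$ exactly when the $\phi_j$ agree
on overlaps, satisfy \eqref{MA}, and obey the uniform bounds of Theorem \ref{chengyau}. By
continuity it is enough to test these conditions at the rational points of the charts. They
then become countably many Borel conditions. A map between standard Borel spaces with Borel
graph is Borel \cite[14.12]{Ke}. So $\Phi$ is Borel, and hence so is $\phi$.
\end{proof}

The next lemma is a version of the comparison principle of Bedford and Taylor \cite{BT}. It
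is the reason for passing from $X$ to $Y$.

\begin{lemma}\label{monotone}
Let $\phi$ be tame with $\omega_\phi>0$, and assume that $\Omega=\{\phi<-1\}$ has finite
measure. Then the numbers
$$
J_k=\int_\Omega e^{-\phi}\,\omega_\phi^k\wedge\omega^{n-k}
$$
satisfy $J_0\leq J_1\leq\dots\leq J_n<\infty$.
\end{lemma}

\begin{proof}
Finiteness is clear. For $k<n$ the form $\Xi=\omega_\phi^k\wedge\omega^{n-k-1}$ is closed and
positive. Let $\theta$ be a smooth nonincreasing function on $\mathbb R$ which vanishes on
$[-1,\infty)$. Lemma \ref{stokes}, applied to $\theta(\phi)\,i\db\phi\wedge\Xi$, gives
$$
\int_Y\theta(\phi)(\omega_\phi-\omega)\wedge\Xi
=-\int_Y\theta'(\phi)\,i\partial\phi\wedge\db\phi\wedge\Xi\geq0 .
$$
Now let $\theta(x)$ increase to $e^{-x}1_{\{x<-1\}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
Fix $\kappa\in C_c^\infty(-1,1)$ with $\kappa\geq0$ and $\int\kappa=1$. For $a>0$ let $G_a$
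be the convolution of $\kappa$ with $\max(a-|r|,0)$. Then
$$
\max(a-|r|-1,0)\leq G_a\leq a,\qquad G_a=0\ \text{ for }|r|\geq a+1 .
$$
By Jensen's inequality,
\begin{equation}\label{mass}
\int_{\mathbb R}(e^{G_a}-1)e^r\,dr\leq e\int_{-a}^ae^{a-|r|+r}\,dr\leq(a+1)e^{a+1}.
\end{equation}
We regard $G_a=G_a(r)$ as a tame function on $Y$. The derivatives $G_a'$ and $G_a''$ are
bounded independently of $a$. So Lemma \ref{dominate} iv) gives an $A>0$, independent of $a$
and $\lambda$, with
$$
-A\omega\leq\ddb G_a\leq A\omega .
$$
Put $a=R+3+n\log(1+A)$, and let $\phi$ be the tame solution of \eqref{MA} with $G=G_a$. Let
$\Omega=\{\phi<-1\}$.

\emph{An upper bound.} On any leaf, along an Omori sequence for $\phi+G_a$ we have
$0<\omega_\phi\leq(1+A+o(1))\omega$. By \eqref{MA}, $\sup(\phi+G_a)\leq n\log(1+A)$. Hence
\begin{equation}\label{upper}
\phi\leq r-R-2\quad\text{on }Y_R .
\end{equation}
In particular $Y_R\subset\Omega$.

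\emph{A lower bound.} Choose $0<\epsilon<1/A$ with $n\log(1-\epsilon A)\geq-1$, and then $b$
so large that $\epsilon G_b\geq G_a$. Along an Omori sequence for $-(\phi+\epsilon G_b)$ we
have $\omega_\phi\geq(1-\epsilon A-o(1))\omega$, and so
$$
\phi+\epsilon G_b\geq\phi+G_a\geq-1-o(1).
$$
Thus $\phi\geq-1-\epsilon G_b$ everywhere. It follows that $\Omega\subset\{|r|\leq b+1\}$,
which has finite measure.

\emph{The mass.} We may now use Lemma \ref{monotone}. By \eqref{MA}, and since $G_a\geq0$
and $e^{-\phi}>e$ on $\Omega$,
$$
J_n=\int_\Omega(e^{G_a}-1)\,\omega^n+\int_\Omega\omega^n
\leq\int_Y(e^{G_a}-1)\,\omega^n+e^{-1}J_0 .
$$
As $J_0\leq J_n<\infty$, the last term can be absorbed. Then \eqref{mass} gives
$J_n\leq CRe^R\mu(X)$.

Put $\psi=\phi+R$. By \eqref{upper} we have $\psi\leq r$ on $Y_R$, and
\[
\int_{Y_R}e^{-\psi}(\omega+\omega_\phi)^n\leq e^{-R}\sum_k\binom nkJ_k
\leq2^ne^{-R}J_n\leq CR\,\mu(X).\qedhere
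\]
\end{proof}

\section{An $L^2$-estimate on the extension}\label{L2}

Let $\psi$ be a tame real function with $\omega+\ddb\psi>0$. Put
$$
\omega'=2\omega+\ddb\psi\geq\omega,\qquad dV'=(\omega')^n/n!.
$$
For Borel forms $f$ with values in $E$ and $g$ with values in $E^*$, let
$$
\|f\|_\psi^2=\int_Y|f|_{\omega'}^2e^{-\psi}\,dV',\qquad
\|g\|_{-\psi}^2=\int_Y|g|_{\omega'}^2e^{\psi}\,dV'.
$$
Since $\psi$ is tame, these norms are equivalent to the unweighted $L^2$-norms on $Y$. A
differential equation between $L^2$-forms is understood in the sense of distributions on
almost every plaque $P_{t,c}$. By \eqref{product}, this is the same as testing against the
forms $\xi_0(z)1_B(t,c)$, where $\xi_0$ is a test form on $2\B$ and $B$ has finite measure.

\begin{proposition}\label{hormander}
Let $f$ be an $E$-valued $(p,q)$-form and $g$ an $E^*$-valued $(n-p,n-q)$-form on $Y$. If
$f$, $\db f$, $g$ and $\db g$ are square integrable, then
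$$
\Big|\int_Yf\wedge g\Big|\leq\|f\|_\psi\|\db g\|_{-\psi}+\|\db f\|_\psi\|g\|_{-\psi}.
$$
\end{proposition}

\begin{proof}
We check that the argument of H\"ormander and Andreotti--Vesentini
\cite[Chapters VII and VIII]{Dem} works on $Y$. With its maximal domain, $\db$ is closed and
densely defined on the $L^2$-forms, and $\db^2=0$. Its Hilbert space adjoint $\db^*$ for
$\|\cdot\|_\psi$ is given on its domain by the leafwise formal adjoint $\vartheta$, as one
sees from the test forms above.

Let $\mathcal D$ consist of the Borel forms which are smooth on the leaves and whose
derivatives of all orders $\geq0$ are square integrable. For $\xi\in L^2$, mollify each
$\chi_\alpha\xi$ in the variable $z$ of $U_\alpha$, and take the sum. (We first set
$\chi_\alpha\xi=0$ on the null set of plaques where it is not in $L^2$.) This gives forms
$\xi_\epsilon\in\mathcal D$ with $\xi_\epsilon\to\xi$ in $L^2$.

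Let $P$ be $\db$ or $\vartheta$. Its coefficients and their derivatives are uniformly
bounded. By Friedrichs' lemma, its commutators with the mollifiers tend strongly to zero on
each plaque, and they are $L^2$-bounded uniformly in $\epsilon$ and in the plaque. Dominated
convergence in \eqref{product} then shows that $P\xi_\epsilon\to P\xi$ in $L^2$ whenever
$P\xi\in L^2$.

Multiply the metric of $E$ by $e^{-\psi}$. The new curvature $i\Theta'$ equals $\omega'$ in
case (a). In case (b) it is at least $\omega'\otimes\mathrm{Id}$ in the sense of Nakano. In
both cases $[i\Theta',\Lambda_{\omega'}]\geq p+k-n\geq1$ on $(p,k)$-forms with $k\geq q$. The
metric $\omega'$ is K\"ahler, so the Bochner--Kodaira--Nakano identity
$\Delta''=\Delta'+[i\Theta',\Lambda_{\omega'}]$ holds on each leaf. For $\xi\in\mathcal D$
we may integrate by parts on $Y$, by Lemma \ref{stokes}. We get
$$
\|\xi\|_\psi^2\leq\|\db\xi\|_\psi^2+\|\vartheta\xi\|_\psi^2
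$$
in bidegree $(p,k)$, $k\geq q$. By the approximation above this extends to
$\mathrm{Dom}\,\db\cap\mathrm{Dom}\,\db^*$. The usual Hilbert space argument
\cite[VIII.1]{Dem} now shows that every closed $L^2$-form of such a bidegree is $\db$ of a
form of no greater norm.

Write $f=f_1+f_2$ with $f_1\in\ker\db$ and $f_2\perp\ker\db$. Then $f_1=\db u$ with
$\|u\|_\psi\leq\|f\|_\psi$. The form $f_2$ is the minimal solution of $\db f_2=\db f$, so
$\|f_2\|_\psi\leq\|\db f\|_\psi$. Moreover
$$
\int_Y\db u\wedge g=(-1)^{p+q}\int_Yu\wedge\db g .
$$
Indeed, this holds for each $\chi_\alpha u_\epsilon$ in place of $u$ by \eqref{product}, and
we sum over $\alpha$ and let $\epsilon\to0$. The Cauchy--Schwarz inequality, applied to
$u\wedge\db g$ and to $f_2\wedge g$, finishes the proof.
\end{proof}

\section{Suspensions and the proof of Theorem \ref{covers}}

In this section we assume Theorem \ref{main}; nothing here is used in its proof.

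Let $M$ be a compact connected complex manifold with universal cover $\widetilde M$ and
fundamental group $\Gamma$. Since $\Gamma$ is finitely generated, its profinite completion
$\widehat\Gamma$ is a compact metrizable group. Let $\Gamma$ act on it by left translations.
The suspension
$$
X_M=(\widetilde M\times\widehat\Gamma)/\Gamma
$$
is a compact lamination which fibers over $M$. The group $\widehat\Gamma$ acts on $X_M$ by
right translations. This action is holomorphic along the leaves, and it preserves all bundles
and metrics pulled back from $M$.

\begin{proof}[Proof of Theorem \ref{covers}]
Let $C$ be the constant of Theorem \ref{main} for $X_M$ and the pullback of $L$. We may
assume that $M'$ is connected. Then $M'=X_M/\Gamma'$ for an open subgroup
$\Gamma'\subset\widehat\Gamma$. Pull $v$ back to $X_M$, solve there, and average the
solution over the compact group $\Gamma'$. The average is a continuous solution with the same
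bound, and it descends to $M'$.
\end{proof}

\begin{example}\label{sharp}
Let $M$ be a compact Riemann surface of genus $g\geq2$, and let $X=X_M$. Since $\Gamma$ is
residually finite, every leaf of $X$ is a disk. Let $L\to X$ be the pullback of a
$(2g-2)$-th root of $K_M$. Then $L$ is positive, and Corollary \ref{powers} solves $\db_b$ in
$L^{\otimes s}$ for every $s>2g-2$.

For $s=2g-2$ we have $L^{\otimes s}=K_X$, so the pullback of an area form of $M$ is a smooth
$(0,1)$-form with values in $L^{\otimes s}$. Suppose it were $\db_b$ of a continuous section.
Averaging over $\widehat\Gamma$ would make the area form exact on $M$, which is absurd. So
positivity cannot be weakened to semipositivity in Theorem \ref{main} or in the last
assertion of Corollary \ref{powers}. Taking $E=K_X$ and $(p,q)=(0,1)$, we also see that
$p+q=n$ cannot be allowed.
\end{example}

\section{Proof of the Main Theorem}

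We first prove the dual form of the theorem.

\begin{proposition}\label{dual}
There is a constant $C_0$ with the following property. Let $\ell$ be a bounded linear
functional on $\mathcal C^q$ such that $|\ell(\db_bu)|\leq\|u\|$ for all
$u\in\mathcal A^{q-1}$. Then $|\ell(v)|\leq C_0\|v\|$ for all $\db_b$-closed
$v\in\mathcal C^q$.
\end{proposition}

\begin{proof}
We may assume that $\ell\neq0$. By \eqref{homotopy}, $v=Sv+\db_bHv$, and
$|\ell(\db_bHv)|\leq C\|v\|$ by hypothesis. It remains to estimate $\ell(Sv)$.

\emph{Step 1: representing the functional.} Extend $u\mapsto\ell(\db_bu)$ to a functional
$\ell'$ on $\mathcal C^{q-1}$ of norm at most $1$. Let $|\ell|$ and $|\ell'|$ be the total
variation measures given by the Riesz representation theorem. We apply Section
\ref{measures} to
$$
\lambda=|\ell'|+|\ell|/\|\ell\| .
$$
Since $\lambda(X)\leq2$, we have $\mu(X)\leq C$. By Lemma \ref{dominate} i),
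$$
|\ell(Sf)|\leq\|\ell\|\int|f|\,d\mu,\qquad|\ell'(Su)|\leq\int|u|\,d\mu
$$
for $f\in\mathcal C^q$ and $u\in\mathcal C^{q-1}$. By the duality between $L^1(\mu)$ and
$L^\infty(\mu)$, there are $E^*$-valued Borel forms $g$ and $g'$ on $X$, of bidegrees
$(n-p,n-q)$ and $(n-p,n-q+1)$, such that $|g|\leq\|\ell\|$, $|g'|\leq1$, and
$$
\ell(Sf)=\int_X\frac{f\wedge g}{dV}\,d\mu,\qquad
\ell'(Su)=\int_X\frac{u\wedge g'}{dV}\,d\mu .
$$

For $u\in\mathcal A^{q-1}$ we have $\ell(S\db_bu)=\ell(\db_bSu)=\ell'(Su)$. Take
$u=\theta(t)u_0(z)$ in $U_\alpha$, where $\theta\in C_c(T_\alpha)$ and $u_0$ runs through a
countable dense set of test forms on $2\B$. By Lemma \ref{dominate} ii), we obtain
$\db(h_tg)=(-1)^{p+q}h_tg'$ on $P_t$ for $\nu$-almost every $t$. Now pull $v$, $g$ and $g'$
back to $Y$. Since $e^{-r}=e^{-c}h_t$ on $P_{t,c}$, we get
\begin{equation}\label{dualequation}
\db(e^{-r}g)=(-1)^{p+q}e^{-r}g'\quad\text{on }Y.
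\end{equation}

\emph{Step 2: cutting off.} Fix a real $\tau\in C_c^\infty(0,1)$ with $\int\tau^2=1$. For
$R\geq1$ put
$$
f_R=\tau(r/R)\,v,\qquad g_R=\tau(r/R)\,e^{-r}g .
$$
These forms are supported in $Y_R$. By the definition of the measure on $Y$,
\begin{equation}\label{pairing}
\int_Yf_R\wedge g_R=\int_{\mathbb R}\tau(r/R)^2\,dr\int_X\frac{v\wedge g}{dV}\,d\mu
=R\,\ell(Sv).
\end{equation}
Let $\psi$ be given by Proposition \ref{weight}, so that $e^{-r}\leq e^{-\psi}$ on $Y_R$.
Using $\db v=0$, $|dr|\leq C$ and \eqref{dualequation}, we find
\begin{align*}
|f_R|&\leq C\|v\|, & |\db f_R|&\leq C\|v\|/R,\\
|g_R|&\leq C\|\ell\|e^{-\psi}, & |\db g_R|&\leq C(1+\|\ell\|/R)\,e^{-\psi}.
\end{align*}
Since $\omega'\geq\omega$, the same bounds hold for the pointwise norms defined by $\omega'$.

\emph{Step 3: the estimate.} By \eqref{pairing}, Proposition \ref{hormander} and these
bounds,
$$
R\,|\ell(Sv)|\leq C\|v\|\Big(1+\frac{\|\ell\|}{R}\Big)\int_{Y_R}e^{-\psi}\,dV' .
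$$
By Proposition \ref{weight} the last integral is at most $CR$. The constants depend on
neither $R$ nor $\ell$. Dividing by $R$ and letting $R\to\infty$, we get
$|\ell(Sv)|\leq C\|v\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $W=\{\db_bu:u\in\mathcal A^{q-1},\ \|u\|\leq1\}$ is convex and balanced in
$\mathcal C^q$. By Proposition \ref{dual} and the Hahn--Banach theorem, every $\db_b$-closed
$v\in\mathcal C^q$ lies in the closure of $C_0\|v\|W$.

Put $v_0=v$. Given the closed form $v_j$, choose $u_j\in\mathcal A^{q-1}$ with
$\|u_j\|\leq C_0\|v_j\|$ such that the closed form $v_{j+1}=v_j-\db_bu_j$ satisfies
$\|v_{j+1}\|\leq\frac12\|v_j\|$. The series $u=\sum u_j$ converges uniformly. Hence $u$ is
continuous, $\|u\|\leq2C_0\|v\|$, and $\db u=v$ on every leaf.
\end{proof}

\end{document}
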